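\documentclass[12pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amstext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\Dcal{\mathcal{D}}
\newcommand\Ecal{\mathcal{E}}
\newcommand\Ocal{\mathcal{O}}
\newcommand\Zcal{\mathcal{Z}}
\newcommand\di{\partial}
\newcommand\Int{\operatorname{int}}

\begin{document}
\title[Stein structures with the Oka property]
{Every Stein manifold has a Stein structure with the Oka property
below half its dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that every Stein manifold of dimension $n\ge 3$ has a Stein structure
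for which the Oka principle with approximation holds for maps from all Stein
manifolds of dimension less than $n/2$. The solutions are proper embeddings.
For targets of finite type, and without approximation, we reach the optimal
bound $2n/3$. This solves Gromov's realisation problem and L\'arusson's
acyclic embedding problem, with Stein targets, in every bounded source dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $d\ge 1$ be an integer. We say that a complex manifold $Y$ has the
\emph{Oka property in dimension $d$} if the following holds for every Stein
manifold $S$ with $\dim S\le d$ and every compact $\Ocal(S)$-convex set
$K\subset S$: each continuous map $S\to Y$ that is holomorphic near $K$
is homotopic to holomorphic maps approximating it uniformly on $K$.
The manifolds with this property in all dimensions are the Oka manifolds;
see \cite[Chap.\ 5]{Forstneric2017}. By a recent theorem of An, Du, Guo, Wang,
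and Xie \cite{ADGWX}, it suffices to have it in dimension $\dim Y$.

Gromov \cite{Gromov1989} asked whether every finite polyhedron has the homotopy
type of an elliptic manifold. Such a manifold is Oka, so the homotopy classes of
maps from Stein manifolds to the polyhedron would all be represented by
holomorphic maps. L\'arusson's model category \cite{Larusson2004} leads to a
sharper question: does every Stein manifold admit an acyclic embedding, that is,
a proper holomorphic embedding that is a homotopy equivalence, into a Stein Oka
manifold? Ritter \cite{Ritter2013} embedded all open Riemann surfaces acyclically
into elliptic manifolds. Guo, Kusakabe, and Wang \cite{GKW} have now obtained acyclic
embeddings into Oka domains of Euclidean spaces, and have realised every countable
group as the fundamental group of such a domain. These statements do not
provide a Stein target.

Our main result says that, as long as the dimension of the source is bounded,
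the target can be Stein and its topology can be prescribed at will.
Manifolds denoted by $X$ or $S$ are connected. Two complex structures are called
homotopic if they are homotopic through almost complex structures.

\begin{theorem}\label{th:approx}
Let $(X,J_0)$ be a Stein manifold of dimension $n\ge 3$ and let $K_0\subset X$
be compact. There is a Stein structure $J$ on $X$, homotopic to $J_0$ and equal
to $J_0$ near $K_0$, with the following property. Let $S$ be a Stein manifold with
$2\dim S<n$, let $K\subset S$ be a compact $\Ocal(S)$-convex set, and let
$F:S\to (X,J)$ be a continuous map that is holomorphic near $K$. Then $F$ is
homotopic to proper holomorphic embeddings $S\to (X,J)$ that approximate it
uniformly on $K$.
\end{theorem}

One structure $J$ serves for all $S$, $K$, and $F$ at once.
The two questions above are therefore answered affirmatively in each
bounded dimension.

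\begin{corollary}\label{cor:realisation}
Let $d\ge 1$.
\begin{enumerate}
\item[\rm (a)] Every connected countable CW complex of finite dimension is homotopy
equivalent to a Stein manifold with the Oka property in dimension $d$.
\item[\rm (b)] Every Stein manifold $X$ embeds acyclically into a Stein manifold of
dimension $2\max\{d,\dim X\}+1$ with the Oka property in dimension $d$.
\end{enumerate}
\end{corollary}

If approximation is not required, the dimension of the source may be larger.
Recall that a Stein manifold is of finite type if it has a strongly
plurisubharmonic exhaustion function with finitely many critical points.
Affine algebraic manifolds are examples.

\begin{theorem}\label{th:optimal}
Let $(X,J_0)$ be a Stein manifold of finite type and dimension $n\ge 2$, and let
$K_0\subset X$ be compact. There is a Stein structure $J$ on $X$, homotopic to $J_0$
and equal to $J_0$ near $K_0$, such that every continuous map $S\to X$ from a
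Stein manifold with $3\dim S<2n$ is homotopic to a proper holomorphic
embedding $S\to (X,J)$.
\end{theorem}

For $d=\dim S$, the condition in Theorem \ref{th:optimal} reads $n\ge [3d/2]+1$.
This is the dimension in the embedding theorem for $\C^n$, conjectured by Forster
\cite{Forster1970} and proved for $d\ge 2$ by Eliashberg and Gromov
\cite{EliashbergGromov1992} and Sch\"urmann \cite{Schurmann1997}.
It cannot be lowered for any target; see Proposition \ref{prop:sharp}.

The conclusion of Theorem \ref{th:approx} was proved by Andrist, Forstneri\v c,
Ritter, and Wold \cite{AFRW2016}, in the same range of dimensions and with no change of
structure, for Stein targets with the density or volume density property.
The closest results for targets of arbitrary topology change the source.
In the soft Oka principle of Forstneri\v c and Slapar \cite{ForstnericSlapar2007},
a continuous map becomes homotopic to a holomorphic one after a change of the Stein
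structure on its source, and the new structure depends on the map. In the same
spirit, Alarc\'on and L\'opez \cite{AlarconLopez2013} embed every open orientable
surface properly in $\C^2$ with some complex structure.
In our theorems the sources are left as they are, and the target is changed only once.

We do not obtain an Oka target, so the questions of Gromov and L\'arusson without a
bound on the dimension are not answered here. We also make no claim about
interpolation, or about the original structure $J_0$. In particular, although
Theorem \ref{th:optimal} includes $n=2$, it does not settle Forster's
conjecture for the standard $\C^2$.

\begin{problem}
Does Theorem \ref{th:approx} hold in the range $3\dim S<2n$?
\end{problem}

The proof uses no holomorphic flexibility of the target.
A properly embedded compact piece of a Stein manifold can be continued by gluing a thin
tube to the target. This creates handles, which we cancel at once by Eliashberg's
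method \cite{Eliashberg1990}. Up to small errors, all Stein manifolds and all homotopy
classes are described by the branches of a countable tree, and we glue in the whole
tree. Every piece must remain properly embedded for ever, since it has infinitely many
continuations. The inequality $3d<2n$ is what allows the cancelling handles to avoid
the pieces, and the pieces to avoid each other.

\section{Proofs of Theorems \ref{th:approx} and \ref{th:optimal}}\label{sec:proof}

A \emph{Stein domain} is a compact set $U=\{\rho\le 0\}$ in a complex manifold,
where $\rho$ is smooth and strongly plurisubharmonic near $U$ and $d\rho\neq 0$ on
$\di U$. Only the germ of the ambient manifold along $U$ matters.
An \emph{enlargement} of $U$ is a Stein domain $U'$ with $U\subset\Int U'$ such that
$U$ is $\Ocal(\Int U')$-convex. An enlargement of an enlargement is an enlargement.
A compact smooth domain $D'$ is a \emph{collar extension} of $D\subset \Int D'$ if
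$D'\setminus\Int D$ is diffeomorphic to $\di D\times[0,1]$, with $\di D$ as the bottom.

Let $Z$ be a Stein manifold of pure dimension $d$, possibly disconnected. A compact
smooth domain $D\subset Z$ is \emph{admissible} if it is strongly pseudoconvex
and $\Ocal(Z)$-convex; the empty set is allowed. Such a domain is a regular sublevel
set of a strongly plurisubharmonic exhaustion function, so its small
$\mathcal C^2$ perturbations are admissible. If $D\subset \Int D'$ are both
admissible, then a regularised maximum of two such functions, slightly perturbed, gives
a strongly plurisubharmonic function near $D'$ that has $D$ and $D'$ as regular
sublevel sets and is Morse, with distinct critical values, on $D'\setminus D$.
Its indices are at most $d$.

A \emph{sheet} in a Stein domain $U$ of dimension $n$ is a triple $(Z,D,f)$, where
$D\subset Z$ is admissible, $1\le \dim Z<n$, and $f$ is a holomorphic embedding of a
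neighbourhood of $D$, transverse to $\di U$, with $f^{-1}(U)=D$.
We call $f(\di D)$ its boundary. If $U'$ is an enlargement of $U$ whose boundary is
sufficiently $\mathcal C^2$-close to $\di U$ near $f(\di D)$, then
$(Z,f^{-1}(U'),f)$ is a sheet in $U'$, and its domain is a collar extension of $D$.
We then say that the sheet \emph{persists} in $U'$.
In the constructions below this closeness can be prescribed in advance.

Besides the Oka--Grauert principle and the Docquier--Grauert tubular
neighbourhood theorem (see \cite{Forstneric2017}), we use the following results.
The first two are Eliashberg's handle attachment theorems \cite{Eliashberg1990};
see also \cite[Chaps.\ 7 and 8]{CieliebakEliashberg2012} and
\cite{ForstnericSlapar2007}. The third is due to Drinovec Drnov\v sek and
Forstneri\v c \cite{DDF2010}.

\begin{enumerate}
\item[(A)] Let $\Lambda\subset\di U$ be an embedded isotropic sphere whose conformal
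symplectic normal bundle is trivial. Then $U$ has an enlargement obtained by
attaching one handle along $\Lambda$. Away from the handle and from any given
neighbourhood of $\Lambda$, its boundary can be made as $\mathcal C^2$-close
to $\di U$ as desired.
\item[(B)] Let $n\ge 3$. Suppose that a smooth handle of index at most $n$ is attached
to $U$, and that the complex structure of $U$ is extended over it as an almost complex
structure. After an isotopy of the handle that is $\mathcal C^0$-small on the attaching
sphere, and a homotopy of the almost complex structure fixed near $U$, the
handle is attached as in (A).
\item[(C)] Let $D$ be a compact strongly pseudoconvex domain in a Stein manifold of
dimension $d$, and let $Y$ be a Stein manifold with $\dim Y\ge 2d+1$. Every map
$D\to Y$ that is holomorphic near $D$ can be approximated, uniformly on compact subsets
of $\Int D$, by proper holomorphic embeddings $\Int D\to Y$.
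\end{enumerate}

Our first lemma continues a sheet by gluing a tube to $U$. The logarithmic term in its
proof is the familiar device for producing Stein neighbourhoods of subvarieties; compare
Demailly \cite{Demailly1990}. We need to keep track of the critical points.

\begin{lemma}\label{lem:tube}
Let finitely many pairwise disjoint sheets in $U$ be given, and let $(Z,D,f)$ be one of
them. Let $D'\subset Z$ be admissible, and let $\tau$ be a strongly plurisubharmonic
function near $D'$ with regular sublevel sets $D=\{\tau\le0\}$ and $D'=\{\tau\le 1\}$.
Assume that $\tau$ has at most one critical point in $D'\setminus D$, and that
this point is nondegenerate, of index $k$. Let $\nu$ be a holomorphic vector bundle near
$D'$, identified near $D$ with the normal bundle of $f$.

Then there are an enlargement $U'$ of $U$, in which the other sheets persist, and a
sheet $(Z,D',f')$ in $U'$, disjoint from them, with normal bundle $\nu$ and with $f'=f$
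near $D$. If there is no critical point, then $U'$ is a collar extension of $U$.
Otherwise $U'$ is obtained from $U$ by attaching a $k$-handle with core $f'(\Delta)$,
where $\Delta$ is the core of the handle of $(D',D)$.
\end{lemma}

\begin{proof}
Write $U=\{\rho\le 0\}$ and $\rho_0=\rho\circ f$. On a thin collar outside $D$, the
functions $\rho_0$ and $\tau$ increase along a common vector field. Take there a
regularised maximum of $\rho_0$ and $M(\tau-a)$, with $a>0$ small and $M$ large.
This gives a strongly plurisubharmonic function $\tau_1$ near $D'$ that equals $\rho_0$
near $D$, equals $M(\tau-a)$ beyond the collar, and has no new critical points.
Thus $D'=\{\tau_1\le c\}$ for some $c>0$.

Denote points of $\nu$ by $(x,\xi)$ and fix a Hermitian metric on $\nu$.
Identify a neighbourhood of $f(D)$ biholomorphically with a neighbourhood of $D$ in
the total space of $\nu$. Choose $\eta>0$ so small that $7\eta<c$, that the set
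$\{\tau_1\le 7\eta\}$ lies in this neighbourhood, that $\tau_1=\rho_0$ on it, and that
$\tau_1$ has no critical values in $[0,7\eta]\cup[c,c+\eta]$.
We also assume that $\rho$ has no critical values in $[0,2\eta]$ and that the other
sheets persist in $\{\rho\le\eta\}$. For $r>0$ set
\[
	T=\{(x,\xi):\tau_1(x)\le c+\eta,\ |\xi|\le r\},\qquad
	N=\{\rho\le 2\eta\}\cup T,
\]
where the two pieces are glued by the above identification. For small $r$ their
intersection lies over $\{\tau_1<3\eta\}$, so $N$ is a compact subset of a complex
manifold. Moreover, $T$ misses the other sheets.

Let $\chi$ and $\beta$ be nonnegative smooth functions of $\tau_1(x)$ such that $\chi=1$ for
$\tau_1\le5\eta$ and $\chi=0$ for $\tau_1\ge 6\eta$, while $\beta=0$ for
$\tau_1\le 4\eta$ and $\beta=1$ for $\tau_1\ge 5\eta$. On $T$, put
\[
	\rho_1(x,\xi)=\tau_1(x)+\chi(x)\bigl(\rho(x,\xi)-\rho_0(x)\bigr)
	+C\beta(x)|\xi|^2 .
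\]
This equals $\rho$ over $\{\tau_1\le4\eta\}$, so it extends to $N$ by $\rho$.
Over $\{\tau_1\le 5\eta\}$ we have $\rho_1=\rho+C\beta|\xi|^2$, whose Levi form is positive
along the zero section. Elsewhere along the zero section, the tangential block of the Levi
form is that of $\tau_1$, and the last term adds $C$ to the normal block.
Hence, for $C$ large and then $r$ small, $\rho_1$ is strongly plurisubharmonic near $N$,
and $\{\rho_1\le0\}=U$.

Let $\sigma=\theta(|\xi|^2)$ on $T$, where $\theta$ is smooth and nondecreasing,
$\theta(t)=t$ near $0$, and $\theta(t)=1$ for $t\ge r^2/4$. Set $\sigma=1$ outside $T$.
The Levi form of $\log(1+\sigma/\delta)$ is bounded below on $N$, uniformly in
$\delta>0$. Indeed, the Levi form of $\log\sigma$ is bounded below, and
$t\mapsto\log(1+e^t/\delta)$ is convex with derivative between $0$ and $1$.
Choose $\epsilon>0$ small, and then $\delta$ with
$\epsilon\log(1+1/\delta)=c-\eta$. The function
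\[
	\rho'=\rho_1+\epsilon\log(1+\sigma/\delta)
\]
is then strongly plurisubharmonic near $N$. Let $U'=\{\rho'\le c\}$.

If $r$ was chosen small enough, then each boundary point of $N$ satisfies either
$\sigma=1$ and $\rho_1\ge2\eta$, or $\rho_1>c$. In both cases $\rho'>c$, so
$U'\subset\Int N$. On $U$ we have $\rho'\le c-\eta$, so $U\subset \Int U'$, and $U$ is
holomorphically convex there because it is a sublevel set of $\rho_1$.
Outside $T$, the set $U'$ coincides with $\{\rho\le\eta\}$, so the other sheets persist.
On the zero section $\rho'=\tau_1$. We take the zero section for $f'$.

It remains to describe $U'\setminus U$. Let $v$ be a gradient field of $\tau_1$, and lift
it horizontally to $T$ by a metric connection. The lift annihilates $\sigma$.
Near the critical point of $\tau_1$ we have $\rho_1=\tau_1+C|\xi|^2$, so the derivative of
$\rho'$ along the lift equals $v\tau_1$. Away from that point and outside $\Int U$, it
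equals $v\tau_1+O(|\xi|)$, where the error does not depend on $\theta$, $\epsilon$, or
$\delta$. It is therefore positive if $r$ is small.
Add to the lift the radial field in $\xi$, multiplied by a cut-off function supported
near the critical point. Patch the result with a gradient field of $\rho$ in the region
$|\xi|\ge r/2$, where $\sigma$ is constant.
We obtain a vector field on $N\setminus\Int U$ that is transverse to $\di U$, pointing
out of $U$, and along which $\rho'$ strictly increases except at the critical point of
$\tau_1$ on the zero section. There $\rho'$ is nondegenerate of index $k$, and the stable
disc is that of $v$. Hence $c$ is a regular value of $\rho'$, and Morse theory
gives the last assertions.
\end{proof}

Next we remove the handle that has just been created. The choice of the cancelling
handle determines the homotopy class of the continued sheet.

\begin{lemma}\label{lem:extension}
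Let $U$ be a connected Stein domain of dimension $n\ge2$ with finitely many pairwise
disjoint sheets, all of dimension less than $2n/3$. Let $(Z,D,f)$ be one of them,
let $D'\subset Z$ be admissible with $D\subset\Int D'$, and let $G:D'\to U$ be a
continuous extension of $f|D$. Then there are an enlargement $U'$ of $U$, in which the
other sheets persist, and a sheet $(Z,D'',f')$ in $U'$, disjoint from them, such that
\begin{enumerate}
\item[\rm (i)] $U'$ is a collar extension of $U$, and $D''$ is a collar extension of $D'$;
\item[\rm (ii)] $f'=f$ near $D$, and $f'(D''\setminus D)\cap U=\varnothing$;
\item[\rm (iii)] $f'|D'$ is homotopic to $G$ in $U'$ relative to $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=\dim Z$. Passing the critical points between $D$ and $D'$ one at a time, we may
assume that there is at most one, of index $k\le d$. Indeed, after each step the domain is
an arbitrarily small $\mathcal C^2$ perturbation of a sublevel set, so the Morse function can
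be adjusted without changing its critical points. The map $G$ is updated by the
homotopy extension property.

The differential of $f$ is an injective bundle map $TZ|D\to G^*TU|D$.
The Stiefel manifold of complex $d$-frames in $\C^n$ is $2(n-d)$-connected, and
$k\le d<2(n-d)$. Hence this map extends to an injective complex bundle map over $D'$.
Let $\nu$ be its cokernel. By the Oka--Grauert principle, $\nu$ has a holomorphic
structure near $D'$, and its identification with the normal bundle of $f$ near $D$
is homotopic to a holomorphic one. Apply Lemma \ref{lem:tube}, and call the
resulting domain $V$. We identify $D'$ with its image in $V$. Since
$TZ\oplus\nu\cong G^*TU$ over $D'$, compatibly with the gluing over $D$, we have
\begin{equation}\label{eq:tangent}
	TV|(U\cup D')\cong(\mathrm{id}_U\cup G)^*TU .
\end{equation}
If there is no critical point, then $V$ is a collar extension of $U$, and a slight
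further enlargement finishes the proof. So assume that $V$ is obtained from $U$ by
attaching a $k$-handle with core $\Delta\subset D'$.

Suppose first that $k\ge1$. The domain $U$ is built from a collar of $\di U$ by attaching
handles of index at least $n$, so the pair $(U,\di U)$ is $(n-1)$-connected. As
$k\le n-1$, the disc $G|\Delta$ is homotopic relative to $\di\Delta$ to a disc
$\Delta'$ in $\di U$. Since $2k<2n-1$, we may take $\Delta'$ to be embedded.
In the framing of the handle, the direction in which $\Delta'$ leaves $\di\Delta$ is a map
$S^{k-1}\to S^{2n-k-1}$. It is null-homotopic, so we may take it to be constant.
A parallel copy of $\Delta$ and the part of $\Delta'$ outside the attaching region
then form an embedded $k$-sphere $\Lambda\subset\di V$ that meets the belt sphere
transversely in one point. It is homotopic in $V$ to $\Delta\cup\Delta'$, whose image under
$\mathrm{id}_U\cup G$ is null-homotopic. By \eqref{eq:tangent}, the bundle $TV|\Lambda$ is trivial.
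If $k=0$, we let $\Lambda$ consist of a point of $\di U$ and a boundary point of the new
component of $V$.

The boundary of a sheet of dimension $d'$ has real dimension $2d'-1$. Since
$d,d'<2n/3$, we have
\begin{equation}\label{eq:count}
	k+(2d'-1)\le d+2d'-1<2n-1=\dim\di V .
\end{equation}
Thus a small isotopy moves $\Lambda$ off the boundaries of all the sheets in $V$,
including that of the continued one.

We now make $\Lambda$ isotropic by a $\mathcal C^0$-small isotopy. For $k=0$ there is nothing
to do. For $n=2$ and $k=1$, this is the Legendrian approximation of knots in a contact
$3$-manifold, and the conformal symplectic normal bundle has rank zero.
In the remaining cases $n\ge3$, and $3k<2n$ gives $k\le n-2$.
The contact bundle along $\Lambda$ and the bundle $T\Lambda\otimes\C$ are stably trivial,
and hence trivial, since their ranks are at least $k/2$. So the latter injects into the
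former with trivial cokernel. Gromov's h-principle for isotropic immersions and general
position \cite[Chap.\ 7]{CieliebakEliashberg2012} give an isotropic embedding,
$\mathcal C^0$-close to $\Lambda$, with trivial conformal symplectic normal bundle.
It is smoothly isotopic to $\Lambda$ because $2k+2\le 2n-1$.

Attach a handle along this sphere by (A), using a neighbourhood of the sphere that misses
the boundaries of the sheets. Call the result $U'$. All the sheets of $V$ persist in $U'$.
The attaching sphere is isotopic to one that meets the belt sphere of the $k$-handle
transversely in one point. Therefore the two handles cancel smoothly, whatever the framing
\cite[Theorem 5.4]{Milnor1965}. This proves (i), and (ii) is clear from the construction.
Finally, $\Lambda$ is null-homotopic in $U'$, so $\Delta$ is homotopic in $U'$, relative to its
boundary, to $\Delta'$ and hence to $G|\Delta$. For $k=0$ the same conclusion
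holds because $U'$ is connected. As $D'$ deformation retracts onto $D\cup\Delta$,
we get (iii).
\end{proof}

There are uncountably many Stein manifolds, whereas we can apply
Lemma \ref{lem:extension} only countably many times. The next lemma overcomes this.
It rests on the well-known rigidity of compact subsets of Stein manifolds under
small deformations. By a \emph{Runge embedding} we mean an injective holomorphic map between
Stein manifolds of the same dimension whose image is Runge and relatively compact.

\begin{lemma}\label{lem:models}
For each $d\ge1$ there are a countable family $\Zcal_d$ of Stein manifolds of pure
dimension $d$, and for all $Z,Z'\in\Zcal_d$ a countable set $\Ecal(Z,Z')$ of Runge
embeddings $Z\to Z'$, with the following property. Every $d$-dimensional Stein
manifold $S$ is biholomorphic to the direct limit of a sequence
\[
	Z_1\xrightarrow{\ \psi_1\ }Z_2\xrightarrow{\ \psi_2\ }Z_3\longrightarrow\cdots,
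	\qquad Z_j\in\Zcal_d,\quad \psi_j\in\Ecal(Z_j,Z_{j+1}).
\]
\end{lemma}

\begin{proof}
Let $m=2d+1$, and let $B_R\subset\C^m$ be the open ball of radius $R$ about the origin.
For a finite union $\Omega$ of balls with rational centres and radii, consider the pairs
$(S,h)$, where $S$ is a closed $d$-dimensional complex submanifold of $\C^m$ and
$h:\Omega\to S$ is a holomorphic map that is the identity on $S\cap\Omega$.
The space $\Ocal(\Omega,\C^m)$ is separable and metrisable. We can therefore select countably
many pairs $(S',h')$ whose maps $h'$ are dense among all the maps $h$ that occur.
Do this for each $\Omega$. Let $\Zcal_d$ consist of the finite unions of connected
components of the manifolds $S'\cap B_R$, where $S'$ has been selected and $R\in\N$.
Let $\Ecal(Z,Z')$ be a countable dense subset, in the compact-open topology, of the set
of Runge embeddings $Z\to Z'$.

Embed $S$ properly in $\C^m$, and let $L\subset S\cap B_{R-1}$ be compact. By the tubular
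neighbourhood theorem there is a pair $(S,h)$ with $S\cap\overline{B}_{R+2}\subset\Omega$.
Choose a selected pair $(S',h')$ with $h'$ close to $h$ near $S\cap\overline{B}_{R+2}$.
On $S\cap B_{R+1}$, the map $h'$ is then an injective immersion into $S'$, close to
the inclusion into $\C^m$. The set
\[
	W=\{x\in S\cap B_{R+1}:|h'(x)|<R\}
\]
contains $L$, is relatively compact in $S\cap B_{R+1}$, and is Runge in $S$.
Its image $h'(W)$ is open and closed in $S'\cap B_R$. Keeping the finitely many components of
$W$ that meet $L$, we see that $L$ lies in the image of a Runge embedding $Z\to S$ with
$Z\in\Zcal_d$.

Hence there are Runge embeddings $\iota_j:Z_j\to S$, with $Z_j\in\Zcal_d$, whose images
exhaust $S$ and satisfy $\iota_j(Z_j)\Subset\iota_{j+1}(Z_{j+1})$.
The maps $\theta_j=\iota_{j+1}^{-1}\circ\iota_j$ are Runge embeddings. We choose the maps
$\psi_j$ inductively. Let $L_j\subset Z_j$ be a compact set whose interior contains the
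closures of $\psi_{j-1}(Z_{j-1})$ and $\theta_{j-1}(Z_{j-1})$. Choose
$\psi_j\in\Ecal(Z_j,Z_{j+1})$ so close to $\theta_j$ that $\iota_{j+1}\circ\psi_j$ is
$\epsilon_j$-close to $\iota_j$ on a compact neighbourhood of $L_j$.
The sets $L_j$ exhaust the direct limit. If $\epsilon_j\to0$ fast enough, the maps
$\iota_j$ converge on it to a holomorphic map $\Psi$ into $S$. By the stability of embeddings and
Rouch\'e's theorem, we can arrange that $\Psi$ is injective on each $L_j$ and that
$\Psi(L_j)\supset\iota_{j-1}(Z_{j-1})$. Then $\Psi$ is a biholomorphism.
\end{proof}

For every $Z\in\Zcal_d$, fix a countable family $\Dcal(Z)$ of admissible domains
that contains a basis of neighbourhoods of each compact $\Ocal(Z)$-convex set.
Such a family exists because $Z$ is second countable.

\begin{proof}[Proof of Theorems \ref{th:approx} and \ref{th:optimal}]
We consider only sheets whose dimension $d$ satisfies $2d<n$ in the case of
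Theorem \ref{th:approx}, and $3d<2n$ in the case of Theorem \ref{th:optimal}.
In both cases $3d<2n$.

Fix a complete Riemannian metric on $X$. Exhaust $X$ by compact connected smooth domains
$U_0\subset U_1\subset\cdots$, each in the interior of the next, that are components of
regular sublevel sets of a strongly $J_0$-plurisubharmonic Morse exhaustion function. We
arrange that $K_0\subset\Int U_0$ and that $U_{k+1}$ is a collar extension of $U_k$ for
even $k$. In the case of Theorem \ref{th:optimal} we arrange this for all $k$.

We shall construct almost complex structures $J_k$ on $X$ such that $J_k$ is integrable
near $U_k$, the domain $(U_{k+1},J_{k+1})$ is an enlargement of the Stein domain $(U_k,J_k)$, and
$J_{k+1}$ is homotopic to $J_k$ by a homotopy fixed near $U_k$.
The limit $J$ is then homotopic to $J_0$ and agrees with it near $K_0$.
It is Stein, since $(X,J)$ is exhausted by Stein open sets, each Runge in the next.

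Each $U_k$ will carry finitely many pairwise disjoint sheets, all of which persist
in $U_{k+1}$. At most one new sheet is created at each step. For a sheet $\sigma$, we let
$k(\sigma)$ be the index of the domain in which it is created, and we write
$(Z_\sigma,D_\sigma,f_\sigma)$ for the sheet at that moment. We also assign to it a number
$\epsilon_\sigma>0$. We start in $U_0$ with one empty sheet in each dimension, and we set
$U_{-1}=\varnothing$. New sheets are created in response to tasks of two kinds.

An \emph{extension task} consists of a sheet $\sigma$ of dimension $d$, a manifold
$Z'\in\Zcal_d$, an embedding $Z_\sigma\to Z'$ in $\Ecal(Z_\sigma,Z')$ that we treat as an
inclusion, a domain $D'\in\Dcal(Z')$ with $Z_\sigma\Subset\Int D'$, and a homotopy class,
relative to $D_\sigma$, of continuous extensions $G:D'\to X$ of $f_\sigma|D_\sigma$.
For the empty sheet we take $Z_\sigma=\varnothing$. Since $(D',D_\sigma)$ is a finite CW pair,
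each sheet gives rise to countably many such tasks.

\emph{Approximation tasks} are used only for Theorem \ref{th:approx}. Such a task
consists of $Z\in\Zcal_d$, domains $D\subset\Int D'$ in $\Dcal(Z)$, integers
$k\ge0$ and $l\ge1$, and a map $g$ from a fixed countable dense subset of the space of
holomorphic maps $\Int D'\to(\Int U_k,J_k)$.

Countably many tasks appear at each step. We list them by a diagonal procedure and carry
out each of them at an even step, postponing it until the map $G$ or $g$ takes its values
in the interior of the current domain $U_k$.

\smallskip\noindent\emph{Carrying out an extension task.}
First enlarge $U_k$ slightly to a domain $U$. The sheet $\sigma$ then has the form
$(Z_\sigma,D,f)$, where $D$ is a collar extension of $D_\sigma$. Its normal bundle has rank $n-d$,
and $2(n-d)>d$. It therefore has a nowhere vanishing continuous section near $D$, and by
the Oka--Grauert principle a holomorphic one, say $s$. In a tubular neighbourhood, put
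$f_t(x)=(x,ts(x))$. For small $t>0$, the triple $(Z',f_t^{-1}(U),f_t)$ is a sheet disjoint
from all the existing ones, including $\sigma$. Its domain is a collar extension of $D_\sigma$,
and it is admissible in $Z'$ because $Z_\sigma$ is Runge in $Z'$.
Deform $G$ to a map $D'\to U$ that extends $f_t$ from this domain, using on $D_\sigma$ the
homotopy $f_{at}$, $0\le a\le1$.

Apply Lemma \ref{lem:extension} to the new sheet. We obtain a sheet $\sigma'$, which we call a
\emph{child} of $\sigma$, in an enlargement that is a collar extension of $U_k$. The sheet
$\sigma$ persists as well. Identify the enlargement with $U_{k+1}$ by a diffeomorphism that is
the identity near $U$. Since $U_{k+1}$ deformation retracts onto $U_k$, the new complex
structure is homotopic to $J_k$ on $U_{k+1}$ by a homotopy fixed near $U_k$.
Extending this homotopy to $X$ gives $J_{k+1}$.
For $t$ small enough, the child has the following properties.
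\begin{enumerate}
\item[(a)] $D_{\sigma'}$ is a collar extension of $D'$.
\item[(b)] $f_{\sigma'}|D'$ is homotopic to $G$ by a homotopy that moves the points of
$D_\sigma$ along paths of length less than $\epsilon_\sigma$.
\item[(c)] $f_{\sigma'}(D_{\sigma'}\setminus\Int D_\sigma)$ is disjoint from
$U_{k(\sigma)-1}$.
\end{enumerate}
For (c), note that $f$ maps $D\setminus\Int D_\sigma$ outside $\Int U_{k(\sigma)}$, and use
Lemma \ref{lem:extension}(ii). Choose $\epsilon_{\sigma'}\le\epsilon_\sigma/2$ so small
that every map $2\epsilon_{\sigma'}$-close to $f_{\sigma'}$ on $D_{\sigma'}$ satisfies (c), and is
an injective immersion on $D_\sigma$ if it is holomorphic on $\Int D_{\sigma'}$.
The last condition involves only the structure that has already been fixed, since
$f_{\sigma'}(D_\sigma)\subset\Int U_{k+1}$.

\smallskip\noindent\emph{Carrying out an approximation task.}
Write $U_k=\{\rho\le0\}$. Choose $\eta>0$ so small that $Y=\{\rho<\eta\}$ is Stein and the
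existing sheets persist in $\{\rho\le\eta'\}$ for $0<\eta'\le\eta$.
Let $D_0\subset\Int D'$ be an admissible collar extension of $D$. By (C), there is a proper
holomorphic embedding $f:\Int D_0\to Y$ that is closer than $1/l$ to $g$ on $D$ and maps
$D$ into $\Int U_k$. Take a regular value $\eta'\in(0,\eta)$ of $\rho\circ f$, and let
$U=\{\rho\le\eta'\}$. Then $(Z,f^{-1}(U),f)$ is a sheet in $U$.

The dimensions of any two sheets add up to less than $n$, and the tangent bundle of $Y$ is
spanned by finitely many holomorphic vector fields. Composing $f$ near $f^{-1}(U)$ with a
generic small composition of their flows, we make the new sheet disjoint from the old
ones. Identify $U$ with $U_{k+1}$ and define $J_{k+1}$ as before. Call the new sheet $\sigma$, and
put $\epsilon_\sigma=1/l$. By construction, $D\subset D_\sigma$, the map $f_\sigma$ is
$1/l$-close to $g$ on $D$, and $f_\sigma|D_\sigma$ extends continuously to a collar extension
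of $D$ that contains $D_\sigma$.

\smallskip\noindent\emph{The odd steps.}
If $U_{k+1}$ is a collar extension of $U_k$, we enlarge $U_k$ slightly and identify the result
with $U_{k+1}$. The other case occurs only in Theorem \ref{th:approx}. Then $U_{k+1}$ is
obtained from $U_k$ by attaching finitely many handles of index at most $n$, and we treat them
in turn. An attaching sphere has dimension at most $n-1$, and $(n-1)+(2d-1)<2n-1$. A small
isotopy therefore moves it off the boundaries of the sheets. We attach the handle by (B), in
such a way that all the sheets persist. At the end, an isotopy fixed near $U_k$ carries the
resulting domain onto $U_{k+1}$. This completes the construction of $J$.

\smallskip\noindent\emph{Verification.}
Let $S$, of dimension $d$, and $F:S\to X$ be as in either theorem. By Lemma \ref{lem:models},
we may write $S=\bigcup_j Z_j$, where $Z_j\in\Zcal_d$ and the inclusion $Z_j\to Z_{j+1}$ belongs
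to $\Ecal(Z_j,Z_{j+1})$. We shall find sheets $\sigma_1,\sigma_2,\ldots$, each a child of the
preceding one, with $Z_{\sigma_j}=Z_j$, and continuous maps $F_j:S\to X$ with
$F_j=f_{\sigma_j}$ on $D_{\sigma_j}$.

For Theorem \ref{th:optimal}, take $Z_1=\varnothing$, let $\sigma_1$ be the empty sheet,
and put $F_1=F$. For Theorem \ref{th:approx}, we may assume that $K\subset Z_1$.
Choose $D\subset\Int D'$ in $\Dcal(Z_1)$ such that $K\subset D$ and $F$ is holomorphic near $D'$.
The set $F(D')$ lies in some $\Int U_k$. Hence there is an approximation task with $l$
arbitrarily large and $g$ arbitrarily close to $F$ on $D$. Let $\sigma_1$ be the resulting sheet.
The maps $F$ and $f_{\sigma_1}$ are close on $D$, and $f_{\sigma_1}$ extends to a collar extension
of $D$ containing $D_{\sigma_1}$. So $F$ is homotopic to a map $F_1$ that equals
$f_{\sigma_1}$ on $D_{\sigma_1}$.

Given $\sigma_j$ and $F_j$, choose $D'\in\Dcal(Z_{j+1})$ with $Z_j\Subset\Int D'$. The class of
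$F_j|D'$ relative to $D_{\sigma_j}$ defines an extension task. Let $\sigma_{j+1}$ be the resulting
child. By (a), (b), and the homotopy extension property, $F_j$ is homotopic to a map
$F_{j+1}$ that equals $f_{\sigma_{j+1}}$ on $D_{\sigma_{j+1}}$, and the homotopy moves the points
of $D_{\sigma_j}$ by less than $\epsilon_{\sigma_j}$.

The domains $D_{\sigma_j}$ exhaust $S$, and
$\sum_{i\ge j}\epsilon_{\sigma_i}\le2\epsilon_{\sigma_j}$. Thus the maps $F_j$ converge locally
uniformly to a holomorphic map $f:S\to(X,J)$, and the homotopies concatenate to a homotopy from
$F$ to $f$. On $D_{\sigma_j}$, the map $f$ is $2\epsilon_{\sigma_j}$-close to $f_{\sigma_j}$.
By the choice of these numbers, $f$ is an injective immersion, and
\[
	f(S\setminus D_{\sigma_j})\cap U_{k(\sigma_j)-1}=\varnothing\qquad\text{for all $j$}.
\]
Since $k(\sigma_j)\to\infty$, the map $f$ is proper. In the case of Theorem \ref{th:approx},
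it is $3/l$-close to $g$ on $K$, and hence as close to $F$ as we wish.
\end{proof}

\section{Further results and remarks}\label{sec:remarks}

We first derive the realisation statements.

\begin{proof}[Proof of Corollary \ref{cor:realisation}]
For (b), let $n=2\max\{d,\dim X\}+1$, and apply Theorem \ref{th:approx} to
$X\times\C^{n-\dim X}$. The resulting Stein manifold $Y$ has the Oka property in dimension $d$.
The inclusion of $X\times\{0\}$ is a homotopy equivalence $X\to Y$. As $2\dim X<n$,
it is homotopic to a proper holomorphic embedding.

For (a), the complex is homotopy equivalent to a connected open subset of a Euclidean space.
By Grauert \cite{Grauert1958}, this set is a deformation retract of a Stein neighbourhood in
its complexification. Now apply (b).
\end{proof}

Forster's examples \cite{Forster1970} show that the range in Theorem \ref{th:optimal} is
the largest possible, whatever the target.

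\begin{proposition}\label{prop:sharp}
For every $d\ge2$ there is a Stein manifold $S$ of dimension $d$ that admits no
null-homotopic proper holomorphic embedding into any complex manifold of dimension
$n\le 3d/2$.
\end{proposition}

\begin{proof}
Let $Q$ be the complement of a smooth conic in the projective plane. It has the homotopy type of
the real projective plane, and $c_1(Q)$ is the nonzero element of
$H^2(Q,\mathbb Z)\cong\mathbb Z/2$. Let $m=[d/2]$ and $S=Q^m\times\C^{d-2m}$.
The normal bundle $\nu$ of a null-homotopic embedding $f:S\to Y$ has total Chern class
$c(S)^{-1}$. Its class $c_m(\nu)$ is therefore, up to sign, the product of the first Chern classes
of the $m$ factors, which is nonzero. Hence $n-d\ge m$. If $n-d=m$, then $c_m(\nu)$ is the
Euler class of $\nu$. When $f$ is proper, this is the pullback by $f$ of the class in
$H^{2m}(Y,\mathbb Z)$ dual to $f(S)$, so it vanishes. Thus $n\ge d+m+1>3d/2$.
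\end{proof}

\begin{remark}
If $X$ is of finite type, a single structure $J$ can be chosen to satisfy both the conclusion of
Theorem \ref{th:optimal} and that of Theorem \ref{th:approx} for $3\dim S\le n$.
One adds the approximation tasks in these dimensions to the construction for
Theorem \ref{th:optimal}. A sheet of dimension at most $n/3$ can still be moved off the
existing sheets, whose dimensions are less than $2n/3$.
\end{remark}

\begin{remark}
Apply Theorem \ref{th:approx} with $S=\C$, with $K$ a pair of points, and with $F$ locally constant
near $K$. It follows that properly embedded complex lines pass arbitrarily close to any two
points of $(X,J)$. So every Stein manifold of dimension at least $3$ has a Stein structure whose
Kobayashi pseudodistance vanishes identically, and which agrees with the given structure
near a prescribed compact set.
\end{remark}

Finite type is used in Theorem \ref{th:optimal} to avoid the handles of $X$ itself.
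Those of index $n$ may meet the boundaries of sheets of dimension greater than $n/2$.
Beyond the range $3d<2n$, the same difficulty arises for the cancelling handles,
because \eqref{eq:count} fails. Proposition \ref{prop:sharp} excludes embeddings in
that range, but it does not exclude holomorphic maps.

\begin{problem}
Does Theorem \ref{th:optimal} hold for Stein manifolds of infinite type?
Does every $n$-dimensional Stein manifold have a Stein structure for which all continuous
maps from Stein manifolds of dimension less than $n$ are homotopic to holomorphic maps?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AlarconLopez2013}
A.~Alarc\'on and F.~J. L\'opez,
\emph{Proper holomorphic embeddings of Riemann surfaces with arbitrary topology into $\C^2$},
J. Geom. Anal. \textbf{23} (2013), 1794--1805.

\bibitem{ADGWX}
S.~An, Y.-H. Du, B.~Guo, P.-C. Wang, and S.-Y. Xie,
\emph{Local characterizations of Oka manifolds}, arXiv:2610.10475 (2026).

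\bibitem{AFRW2016}
R.~B. Andrist, F.~Forstneri\v c, T.~Ritter, and E.~F. Wold,
\emph{Proper holomorphic embeddings into Stein manifolds with the density property},
J. Anal. Math. \textbf{130} (2016), 135--150.

\bibitem{CieliebakEliashberg2012}
K.~Cieliebak and Y.~Eliashberg,
\emph{From Stein to Weinstein and back},
Amer. Math. Soc. Colloq. Publ. 59, Providence, RI, 2012.

\bibitem{Demailly1990}
J.-P. Demailly,
\emph{Cohomology of $q$-convex spaces in top degrees},
Math. Z. \textbf{204} (1990), 283--295.

\bibitem{DDF2010}
B.~Drinovec Drnov\v sek and F.~Forstneri\v c,
\emph{Strongly pseudoconvex domains as subvarieties of complex manifolds},
Amer. J. Math. \textbf{132} (2010), 331--360.

\bibitem{Eliashberg1990}
Y.~Eliashberg,
\emph{Topological characterization of Stein manifolds of dimension $>2$},
Internat. J. Math. \textbf{1} (1990), 29--46.

\bibitem{EliashbergGromov1992}
Y.~Eliashberg and M.~Gromov,
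\emph{Embeddings of Stein manifolds of dimension $n$ into the affine space of dimension $3n/2+1$},
Ann. of Math. (2) \textbf{136} (1992), 123--135.

\bibitem{Forster1970}
O.~Forster,
\emph{Plongements des vari\'et\'es de Stein},
Comment. Math. Helv. \textbf{45} (1970), 170--184.

\bibitem{Forstneric2017}
F.~Forstneri\v c,
\emph{Stein manifolds and holomorphic mappings}, 2nd ed.,
Ergeb. Math. Grenzgeb. (3) 56, Springer, Cham, 2017.

\bibitem{ForstnericSlapar2007}
F.~Forstneri\v c and M.~Slapar,
\emph{Stein structures and holomorphic mappings},
Math. Z. \textbf{256} (2007), 615--646.

\bibitem{Grauert1958}
H.~Grauert,
\emph{On Levi's problem and the imbedding of real-analytic manifolds},
Ann. of Math. (2) \textbf{68} (1958), 460--472.

\bibitem{Gromov1989}
M.~Gromov,
\emph{Oka's principle for holomorphic sections of elliptic bundles},
J. Amer. Math. Soc. \textbf{2} (1989), 851--897.

\bibitem{GKW}
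B.~Guo, Y.~Kusakabe, and P.-C. Wang,
\emph{Oka realizations, fundamental groups, and holomorphic cofibrations},
arXiv:2610.17044 (2026).

\bibitem{Larusson2004}
F.~L\'arusson,
\emph{Model structures and the Oka principle},
J. Pure Appl. Algebra \textbf{192} (2004), 203--223.

\bibitem{Milnor1965}
J.~Milnor,
\emph{Lectures on the $h$-cobordism theorem},
Princeton University Press, Princeton, NJ, 1965.

\bibitem{Ritter2013}
T.~Ritter,
\emph{Acyclic embeddings of open Riemann surfaces into new examples of elliptic manifolds},
Proc. Amer. Math. Soc. \textbf{141} (2013), 597--603.

\bibitem{Schurmann1997}
J.~Sch\"urmann,
\emph{Embeddings of Stein spaces into affine spaces of minimal dimension},
Math. Ann. \textbf{307} (1997), 381--399.

\end{thebibliography}

\end{document}
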